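\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\centerline{{\bf #1}}\nopagebreak\bigskip}

\begin{document}

\centerline{{\bf Mazur's rotations problem for normed spaces}}

\centerline{{\bf of countable dimension}}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} A finite-dimensional normed space whose isometries act transitively on the unit sphere is Euclidean. We show that this fails for spaces with a countable linear basis, over both the real and the complex field.

Our examples are even ultrahomogeneous: every isometry between their finite-dimensional subspaces extends to a surjective isometry of the whole space. There are continuum many of them, pairwise non-isometric and all dense in the Gurarii space. They are built from norms some power of which is a polynomial, and the main step is an amalgamation theorem for a class of such norms.

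\sect{Introduction: The problem and the main theorems; comments}

One of the oldest questions about normed spaces is how far Euclidean geometry is determined by the abundance of its rotations. In the form given to it by Mazur, it appears in Banach's book~\cite{ban}. It has since led to a large theory, surveyed in~\cite{cab,cfr}.

Let us agree on terms. The scalar field $\K$ is $\R$ or $\C$, and $\T$ is its group of unimodular elements. Isometries are linear and surjective; {\it embeddings} are linear and norm-preserving. Dimension is understood in the algebraic sense, and `countable' dimension means $\aleph_0$. The unit sphere of $X$ is denoted by $S_X$.

\medskip
{\bf Definition I.} A normed space $X$ is {\it transitive} if any point of $S_X$ is taken to any other by an isometry of $X$. It is {\it ultrahomogeneous} if every isometry between two finite-dimensional subspaces of $X$ extends to an isometry of $X$.

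\medskip
The second property implies the first. Mazur asked whether a separable transitive Banach space is a Hilbert space. In finite dimensions the answer is yes: average an inner product over the compact group of isometries. Without completeness there are separable counterexamples. The standard one consists of the functions in $L_p[0,1]$, $p\ne2$, that vanish near $1$ (see~\cite[Section 1]{cfr}). It contains infinite-dimensional Banach spaces, so its dimension is the continuum. Between these two situations lie the increasing unions of sequences of finite-dimensional spaces.

\medskip
{\bf Problem.} {\it Is every transitive normed space of countable dimension an inner product space?}

\medskip
We recall this question from the literature around~\cite{cab,cfr} and claim no credit for posing it; we know of no earlier answer. We shall answer it in the negative, even for ultrahomogeneous spaces. The examples lie in the following classical space~\cite{gur,lus,ks}.

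\medskip
{\bf The Gurarii--Lusky Theorem.} {\it Up to isometry, there is exactly one separable Banach space $\mathbb G$ with the following property. For all finite-dimensional normed spaces $A\subseteq B$ and every $\e>0$, each embedding $A\to\mathbb G$ extends to an operator $w:B\to\mathbb G$ with $(1-\e)\|b\|\le\|wb\|\le(1+\e)\|b\|$.}

\medskip
{\bf Theorem I.} {\it The real and the complex Gurarii space each contain continuum many pairwise non-isometric dense subspaces that have countable dimension and are ultrahomogeneous. In particular, a transitive normed space of countable dimension need not be even isomorphic to an inner product space.}

\medskip
The space $\mathbb G$ itself is not transitive, since its sphere has both smooth and non-smooth points. Thus Mazur's problem for complete spaces is not settled here.

Our subspaces can be characterized, and this needs two more definitions. Let $E\ne0$ be finite-dimensional. Derivatives and polynomials on $E$ refer to the underlying real space, and `smooth' means $C^\infty$. A {\it form} is a real homogeneous polynomial of positive even degree. A function $f$ is {\it invariant} if $f(\lambda x)=f(x)$ for $\lambda\in\T$.

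\medskip
{\bf Definition II.} A norm on $E$ is {\it round} if its square is smooth on $E\setminus0$ and has a positive definite Hessian there.

\medskip
Let $\widetilde E=E+iE$ be the complexification of the underlying real space. (If $\K=\C$, this $i$ is unrelated to the given complex structure.) Polynomials on $E$ extend holomorphically to $\widetilde E$. We call $z\in\widetilde E$ {\it skew} if it is not a complex multiple of a vector of $E$. A norm on $E$ extends to the complex norm $\nu$ on $\widetilde E$ given by
$$
\nu(z)^2:=\frac1\pi\int_0^{2\pi}\|\re(e^{i\theta}z)\|^2\,d\theta .
$$

{\bf Definition III.} A form $q$ of degree $N$ is {\it tame} if $q=\|\cdot\|^N$ for a round norm, and $|q(z)|<\nu(z)^N$ for all skew $z$. The space $(E,\|\cdot\|)$ is then called {\it tame of degree $N$}.

\medskip
For a set $\Pi$ of primes containing $2$, let ${\cal T}_\Pi$ be the class of spaces that are tame of some degree whose prime divisors all lie in $\Pi$.

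\medskip
{\bf Theorem II.} {\it Up to isometry, there is exactly one ultrahomogeneous normed space $X_\Pi$ of countable dimension whose non-zero finite-dimensional subspaces are, up to isometry, precisely the members of ${\cal T}_\Pi$. Its completion is $\mathbb G$. Different sets $\Pi$ give non-isometric spaces.}

\medskip
In particular, $X_\Pi$ is smooth and strictly convex. The method also gives a purely finite-dimensional statement.

\medskip
{\bf Theorem III.} {\it Every norm on a finite-dimensional space is a limit of tame norms. Every tame space $E$ lies in a finite-dimensional space $F$ such that each isometry between subspaces of $E$ extends to an embedding of $E$ into $F$.}

\medskip
The difficulty is that $S_X$ has continuum many points. The usual constructions of homogeneous spaces spend new dimensions on each isometry to be extended, and we can afford this only countably many times. Over $\mathbb Q$ the difficulty disappears, and one obtains the rational Gurarii space (see~\cite{km}).

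The closest earlier result known to us is due to Harman and Snowden~\cite{hs}. Over any field of characteristic zero they construct ultrahomogeneous spaces of countable dimension carrying a form of a given degree. We use the same general scheme: a Fra\"\i ss\'e construction in which countably many extensions absorb all others (cf.~\cite{kub}). Proposition 1.3 below is a local, convex counterpart of their universal spaces. Their forms, however, are subject to no positivity or convexity condition and do not define norms. Most of our work goes into preserving convexity under amalgamation. We first amalgamate smoothly (Section 2), and then return to polynomials at the price of raising the degree (Section 3).

\sect{1. Preliminary facts about tame forms}

Until Section 4 all spaces are finite-dimensional, and $|\cdot|$ denotes an auxiliary inner product norm. Convergence of smooth norms means convergence with all derivatives on compact sets not containing $0$.

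Let $p$ be smooth and positive on $E\setminus0$, with $p(\lambda x)=|\lambda|p(x)$. For $r>1$ we have
$$
D^2(p^r)=rp^{r-1}D^2p+r(r-1)p^{r-2}\,dp\otimes dp,
$$
and $D^2p(x)$ annihilates $x$. So $D^2(p^r)(x)$ is positive definite exactly when $D^2p(x)$ is positive definite on $\ker dp(x)$. This condition does not depend on $r$. If it holds for all $x\ne0$, then $p$ is a round norm. Roundness passes to subspaces and survives $C^2$-small perturbations.

Let $E$ be round, and let $\xi_x$ be the differential of the norm at $x\ne0$. By Taylor's formula there are $c_1,c_2>0$ such that
$$
c_1\|y-x\|^2\le\|y\|^2-\|x\|^2-2\|x\|\,\xi_x(y-x)\le c_2\|y-x\|^2.\eqno(1)
$$
The constants can be chosen to serve all $C^2$-close norms. Call $(x,v)$ a {\it frame} if $x,v\in S_E$ and $\xi_x(v)=0$. For a frame and real $a,b$, (1) gives $a^2+c_1b^2\le\|ax+bv\|^2\le a^2+c_2b^2$. Hence
$$
1+c_1|t|^2\le\nu(x+tv)^2\le1+c_2|t|^2\qquad(t\in\C).\eqno(2)
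$$

Set $\tau(z):=\max_\theta\|\re(e^{i\theta}z)\|$ and
$$
\Omega:=\{x+iy\in\widetilde E:\ \|x\|=\tau(x+iy)=1\}.
$$
This set is compact, and every non-zero $z$ is a complex multiple of one of its points. For $x+iy\in\Omega$, differentiation in $\theta$ gives $\xi_x(y)=0$. So a point of $\Omega$ either lies in $S_E$, or is a skew vector $x+isv$, where $(x,v)$ is a frame and $0<s\le1$. In the first case we put $s:=0$. By (2), $\tau\le\nu$. Also $|\xi(z)|\le\tau(z)$ for every real functional $\xi$ on $E$ of norm at most $1$.

Restrictions and powers of tame forms are tame. The square of an inner product norm is tame, since its value at $x+isv$ is $1-s^2$.

\medskip
{\bf Proposition 1.1.} {\it Let $q$ be tame of degree $N$. Then all invariant forms of degree $N$ close enough to $q$ are tame. Besides, $|q|\le(\tau/\nu)^{\gamma N}\nu^N$ on $\widetilde E\setminus0$ for some $\gamma\in(0,1]$.}

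\smallskip
PROOF. A nearby invariant form $q'$ is the $N$-th power of a round norm. For frames of this norm we have $q'(x+tv)=1+at^2+O(|t|^3)$ with $a\ge Nc_1/2$, uniformly in $q'$ and in the frame. So there is a fixed $s_0>0$ such that $|q'(x+isv)|<1$ for $0<s\le s_0$. By (2), this is enough for such $s$. For $s_0\le s\le1$ the strict inequality of Definition III passes from $q$ to $q'$ by compactness.

The second assertion says that $|q|\le\nu^{(1-\gamma)N}$ on $\Omega$. Where $s\le s_0$ this holds for every $\gamma\le1$. Where $s\ge s_0$ it holds for small $\gamma$, again by compactness. $\Box$

\medskip
{\bf Proposition 1.2.} {\it Let $q$ be a tame form on $B$, and let $W$ be any space. Then $q$ extends to a tame form $q'(b,w)$ of the same degree on $B\oplus W$, which is even in $w$.}

\smallskip
PROOF. Let $N$ be the degree. For a small $\e>0$ the form $q_1(b):=q(b)-\e|b|^N$ is tame on $B$. Set $q_2(b,w):=\e(|b|^2+|w|^2)^{N/2}$ and $q':=q_1+q_2$. The Hessian of $q'$ is positive definite off $0$, so $(q')^{1/N}$ is a round norm.

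Let $\nu_1,\nu_2,\nu$ correspond to the seminorms $q_1^{1/N},q_2^{1/N},(q')^{1/N}$ on $B\oplus W$. Minkowski's inequality in the two-dimensional space $\ell_{N/2}$ gives
$$
(\nu_1(z)^N+\nu_2(z)^N)^{2/N}\le\frac1\pi\int_0^{2\pi}q'(\re(e^{i\theta}z))^{2/N}d\theta=\nu(z)^2 .
$$
For skew $z$ we have $|q_1(z)|\le\nu_1(z)^N$ and $|q_2(z)|<\nu_2(z)^N$. Thus $|q'(z)|<\nu(z)^N$. $\Box$

\medskip
The next statement allows one extension to do the work of continuum many.

\medskip
{\bf Proposition 1.3.} {\it Let $A\subseteq B$, where $B$ is tame of degree $N$, with the form $q$. There is a tame space $C\supseteq B$ of degree $N$ with the following property. If an invariant form $q^*$ of degree $N$ on $B$ is close enough to $q$ and equals $q$ on $A$, then $q^*(b)=\|jb\|^N$ for some linear map $j:B\to C$ that is the identity on $A$.}

\smallskip
PROOF. Let $W$ be the $\K$-linear space of polynomial maps $w:B\to\K$, homogeneous of degree $N-1$, with $w(\lambda b)=\bar\lambda w(b)$ for $\lambda\in\T$. The form $(b,w)\mapsto\re w(b)$ on $C:=B\oplus W$ is invariant and has degree $N$. Take $q'$ from Proposition 1.2. For a small $\e>0$ the form
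$$
Q(b,w):=q'(b,w)+\e\re w(b)\eqno(3)
$$
is tame and extends $q$. It defines the norm of $C$.

Choose $\K$-linear functionals $\ell_1,\dots,\ell_k$ on $B$ with common kernel $A$. Let ${\cal P}$ be the real space of invariant forms of degree $N$ on $B$ that vanish on $A$. For ${\bf w}=(w_1,\dots,w_k)\in W^k$ set
$$
j_{\bf w}b:=\Big(b,\sum_r\ell_r(b)w_r\Big),\qquad\Phi({\bf w}):=Q\circ j_{\bf w}-q .
$$
Then $\Phi:W^k\to{\cal P}$ is a polynomial map with $\Phi(0)=0$. Since $q'$ is even in $w$, its differential at $0$ takes ${\bf w}$ to the form $\e\re\sum_r\ell_r(b)w_r(b)$.

This differential is surjective. Indeed, a form vanishing on $A$ can be written as $\re\sum_r\ell_ru_r$, with $\K$-valued homogeneous polynomials $u_r$ of degree $N-1$. If the form is invariant, we can replace $u_r(b)$ by the mean of $\lambda u_r(\lambda b)$ over $\lambda\in\T$, and this mean belongs to $W$. By the implicit function theorem, the image of $\Phi$ is a neighbourhood of $0$. $\Box$

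\medskip
{\bf Proposition 1.4.} {\it Every $A\in{\cal T}_\Pi$ has a countable family of extensions in ${\cal T}_\Pi$ such that each extension of $A$ in ${\cal T}_\Pi$ embeds, identically on $A$, into one of them.}

\smallskip
PROOF. An extension is given by a tame form of some admissible degree $N$ on some $A\oplus\K^k$, equal to $\|\cdot\|^N$ on $A$. For fixed $N$ and $k$ these forms constitute a separable metric space. So countably many of the neighbourhoods from Proposition 1.3 cover it. $\Box$

\sect{2. On the extension of round norms}

Here `homogeneous' refers to multiplication by positive numbers. The first proposition is a homogeneous version of a known technique of convex extension (cf.~\cite{gho}).

\medskip
{\bf Proposition 2.1.} {\it Let $V$ be a finite union of non-zero subspaces of $C$. Let $f$ be smooth and $2$-homogeneous on an open cone containing $V\setminus0$, and invariant on $V$; put $f(0):=0$. Suppose that for every $x\in V\setminus0$

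(a) $D^2f(x)$ is positive definite on $C$;

(b) $f(y)>f(x)+df(x)(y-x)$ for all $y\in V$, $y\ne x$.

\noindent Then there is a round norm $p$ on $C$ with $p^2=f$ on $V$.

Suppose also that $p_1\le p_2$ are norms on $C$ such that $p_1(x)^2<f(x)$ and $df(x)y<2\sqrt{f(x)}\,p_2(y)$ for $x\in V\setminus0$, $y\in C\setminus0$. Then, given $\e>0$, we can achieve $(1-\e)p_1\le p\le(1+\e)p_2$.}

\smallskip
PROOF. By (a) and Euler's identity, $f>0$ on $V\setminus0$. Set
$$
L_u(y):=f(u)+df(u)(y-u)=df(u)y-f(u).
$$
We claim that $L_u(y)\le f(y)$ for all $u,y$ in a sufficiently thin open cone $O$ around $V\setminus0$. Otherwise there are violating pairs, normalized by $|u|+|y|=1$, that converge to some $(u,y)\in V\times V$. The case $u=0$ contradicts $f(y)>0$. The case $0\ne u\ne y$ contradicts (b). The case $u=y$ contradicts the convexity of $f$ near $u$, which follows from (a).

Thus $g:=\sup_{u\in O}L_u$ is a finite, convex, $2$-homogeneous function on $C$, equal to $f$ on $O$. Under the additional assumptions, for a thin $O$ we have
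$$
L_u(y)\le2\sqrt{f(u)}\,p_2(y)-f(u)\le p_2(y)^2 .
$$
In that case we replace $g$ by $\max(g,p_1^2)$. This changes nothing near $V\setminus0$, and gives $p_1^2\le g\le p_2^2$.

Choose a smooth $0$-homogeneous function $\chi:C\setminus0\to[0,1]$, equal to $1$ near $V\setminus0$ and supported in an open cone where $g=f$ and $D^2f>0$. Let $g_\delta(x)$ be the mean of $g(Tx)$ with respect to a smooth probability density on the real operators $T$ within distance $\delta$ of the identity. The function $g_\delta$ is convex, $2$-homogeneous and smooth off $0$. Set
$$
F:=\chi g+(1-\chi)(g_\delta+\delta|\cdot|^2).
$$
As $\delta\to0$, we have $F\to g$ uniformly on bounded sets, and with two derivatives on the compact set $\{|x|=1\}\cap{\rm supp}\,\chi$. So for small $\delta$ the Hessian of $F$ is positive definite on ${\rm supp}\,\chi$. At the other non-zero points it is positive definite because $g_\delta$ is convex. The mean of $F(\lambda x)$ over $\lambda\in\T$ is the square of the required norm. $\Box$

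\medskip
{\bf Proposition 2.2.} {\it Let $C=B_1+B_2$ and $A:=B_1\cap B_2\ne0$. Round norms on $B_1$ and $B_2$ that agree on $A$ have a common round extension to $C$.}

\smallskip
PROOF. Write $B_r=A\oplus Z_r$ and $V:=B_1\cup B_2$. Let $\va_1,\va_2,\va$ be the squares of the norms on $B_1,B_2,A$. Near each ray of $V$ we shall find a smooth $2$-homogeneous function that equals $\|\cdot\|^2$ on $V$ and satisfies (b). In (b) we read $f(y)$ as $\|y\|^2$ for all $y\in V$.

For $a\in A\setminus0$, the Hessians $H_r:=D^2\va_r(a)$ are real inner products on $B_r$ with the same restriction $H$ to $A$. Let $\pi_r:B_r\to A$ be the $H_r$-orthogonal projection. These objects depend smoothly and $0$-homogeneously on $a$. For $a\ne0$ set
$$
f_0(a+z_1+z_2):=\va_1(a+z_1)+\va_2(a+z_2)-\va(a)+H(\pi_1z_1,\pi_2z_2).
$$
This function agrees with $\va_r$ on $B_r$. Writing $H[h]$ for $H(h,h)$, we find that its Hessian at $a$, evaluated at $h+z_1+z_2$ with $h\in A$, is
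$$
H[h+\pi_1z_1+\pi_2z_2]+H_1[z_1-\pi_1z_1]+H_2[z_2-\pi_2z_2].
$$
It is positive definite. Further, (b) holds at $x=a$, because both $\va_r$ are strictly convex. It persists for $x\in V$ near $a$. Indeed, for $y$ near $a$ it follows from the positivity of the Hessian, for large $y$ from quadratic growth, and for the remaining $y$ from compactness.

Now let $x_0\in B_1\setminus A$. By strict convexity, the restriction of $d\va_1(x_0)$ to $A$ has norm less than $2\|x_0\|$. Extend this restriction, with the same norm, to a real functional $\eta$ on $B_2$. On a thin cone around $x_0$, disjoint from $B_2$, set
$$
f_{x_0}(b+z_2):=\va_1(b)+\frac{\|b\|}{\|x_0\|}\,\eta(z_2)\qquad(b\in B_1,\ z_2\in Z_2).
$$
The restriction of $df_{x_0}(x_0)$ to $B_2$ is $\eta$. So for $x\in B_1$ in a thinner cone, the restriction of $df_{x_0}(x)$ to $B_2$ has norm less than $2\|x\|$. This gives (b) for $y\in B_2$, and for $y\in B_1$ it follows from strict convexity. Points of $B_2\setminus A$ are treated symmetrically.

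Glue finitely many of these functions by a smooth $0$-homogeneous partition of unity, and call the result $f$. Then $f=f_0$ near $A\setminus0$. The pieces agree on $V$, so at points of $V$ the differential of $f$ is a convex combination of their differentials. Hence $f$ satisfies (b).

Finally, consider $\psi(x):=|z_1|^2|z_2|^2/|x|^2$, where $x=a+z_1+z_2$. On $V\setminus0$ it vanishes together with its differential, and $D^2\psi\ge0$ there. At $x\in B_r\setminus A$ the kernel of $D^2\psi(x)$ is $B_r$. So at every $x\in V\setminus0$ the form $D^2f(x)$ is positive definite on the kernel of $D^2\psi(x)$. By compactness, $f+\Lambda\psi$ satisfies (a) for large $\Lambda$. It still satisfies (b), and Proposition 2.1 applies. $\Box$

\medskip
{\bf Proposition 2.3.} {\it Let $B$ be a normed space whose norm is round on a subspace $A\ne0$. Then this norm is a limit, uniformly on $S_B$, of round norms that coincide with it on $A$.}

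\smallskip
PROOF. Write $B=A\oplus Z$ and fix $\e\in(0,1)$. For $a\in S_A$, the real functionals $\eta$ on $Z$ with $\|\xi_a\oplus\eta\|<1+\e$ form a convex set, non-empty by the Hahn--Banach Theorem. Each such $\eta$ also serves all nearby $a$. So a partition of unity gives a smooth choice $a\mapsto\eta_a$, which we extend $1$-homogeneously to $A\setminus0$. Set
$$
f(a+z):=\|a\|^2+2\eta_a(z)+\Lambda|z|^2 .
$$
For large $\Lambda$, Proposition 2.1 applies with $V:=A$, $p_1:=(1-\e)\|\cdot\|$ and $p_2:=(1+\e)\|\cdot\|$. $\Box$

\sect{3. On the passage from round norms to tame norms}

Every norm is a uniform limit of roots of forms~\cite{bar}, and the forms can be taken convex~\cite{akh}. We need, in addition, to leave the norm unchanged on two given subspaces. Tameness makes this possible. It plays a role similar to that of the global Cauchy--Schwarz condition of Catlin and D'Angelo~\cite{cd}, and the use of high powers is in the spirit of Tian's theorem~\cite{tia}.

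\medskip
{\bf Theorem 3.1.} {\it Let $C$ be round, and let $B_1,B_2$ be subspaces of $C$ that are tame of degree $m$. For all large multiples $N$ of $m$ there are tame forms $Q_N$ of degree $N$ on $C$ such that $Q_N=\|\cdot\|^N$ on $B_1\cup B_2$, and $Q_N^{1/N}$ converges to $\|\cdot\|$.}

\smallskip
PROOF. Throughout, $N$ runs over large multiples of $m$. A sequence of numbers is {\it negligible} if it is $O(N^{-l})$ for every $l$. For a homogeneous polynomial $P$ we write $\|P\|_\nu:=\max\{|P(z)|:\nu(z)\le1\}$. A sequence of forms $P_N$ of degree $N$ on a round space $E$ will be called {\it good} if

\smallskip
(G1) $\max_{S_E}|P_N-1|$ is negligible;

(G2) $|P_N|\le\big(N^d(\tau/\nu)^{\gamma N}+\e_N\big)\nu^N$ on $\widetilde E\setminus0$, for some $d>0$, some $\gamma\in(0,1]$ and some negligible $\e_N$.

\smallskip
In particular, $\|P_N\|_\nu=O(N^d)$. A good sequence stays good if we restrict it to a subspace, average it over $\T$, or add to it forms with negligible $\|\cdot\|_\nu$. By Proposition 1.1, the sequence $\|\cdot\|^N$ is good on $B_1$ and on $B_2$.

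We need five lemmas.

\medskip
{\bf Lemma 1.} {\it Every round space $E$ carries a good sequence.}

\smallskip
Proof of the lemma. We can assume that $n:=\dim_\R E\ge2$. For a smooth even function $h$ on $S_E$ set
$$
I_Nh(x):=N^{(n-1)/2}\int_{S_E}\xi_y(x)^Nh(y)\,dy,
$$
where $dy$ is the surface measure of $|\cdot|$. This is a form of degree $N$. For $x,y\in S_E$, (1) gives $1-\xi_y(x)\ge\frac{c_1}2\|x-y\|^2$. So $y\mapsto|\xi_y(x)|$ attains its maximum $1$ only at $\pm x$, and these maxima are non-degenerate.

Laplace's method (see~\cite[Theorem 7.7.5]{hor}, with a purely imaginary phase) therefore gives, for every $k$ and uniformly on $S_E$,
$$
I_Nh=\sum_{j=0}^kN^{-j}M_jh+O(N^{-k-1}).
$$
Here the functions $M_jh$ are smooth and even, and $M_0h=\omega h$ for a fixed smooth even $\omega>0$. Define $h_0:=1/\omega$ and $h_k:=-\omega^{-1}\sum_{j=1}^kM_jh_{k-j}$. Then $h_{k,N}:=\sum_{j\le k}N^{-j}h_j$ satisfies $I_Nh_{k,N}=1+O(N^{-k-1})$ on $S_E$.

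Let $k=k(N)$ tend to infinity so slowly that, for large $N$, this error is at most $N^{-k}$ and $|h_{k,N}|\le h_0+1$. The forms $P_N:=I_Nh_{k(N),N}$ satisfy (G1). Since $|\xi_y(z)|\le\tau(z)$, they satisfy (G2) with $\gamma=1$.

\medskip
In the next lemma the norm may depend on $N$, provided that these norms converge to a round one. Frames, $\Omega$, $\tau$, $\nu$ and goodness then refer to the $N$-th norm. For a frame $(x,v)$, let $g_k$ be the Taylor polynomial of order $k$ at $0$ of the real function $g(t):=\log\|x+tv\|$.

\medskip
{\bf Lemma 2.} {\it Let $P_N$ be good, and let $l>0$. Take $\kappa$ large enough, then $k$ large enough, and put $\rho:=\kappa\sqrt{(\log N)/N}$. For all large $N$ the following holds.

(i) $|P_N(z)|\le N^{-l}\nu(z)^N$ for all $z\in\Omega$ with $s\ge\rho$.

(ii) For every frame, the entire function $u(t):=P_N(x+tv)e^{-Ng_k(t)}-1$ satisfies $|u(t)|\le N^{-l}$ for complex $|t|\le\rho$.

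(iii) For every frame, $\re g_k(is)\le-c_1s^2/4$ for $0\le s\le\rho$.}

\smallskip
Proof of the lemma. In the situation of (i), (2) gives
$$
(\tau/\nu)^{\gamma N}\le(1+c_1\rho^2)^{-\gamma N/2}\le N^{-\gamma c_1\kappa^2/4}.
$$
So (i) follows from (G2) when $\kappa$ is large. Fix such a $\kappa$.

Each derivative of $g$ is bounded on $[-1,1]$, uniformly in $N$ and in the frame. Also $g(0)=g'(0)=0$ and $g''(0)\ge c_1$. As $\rho\to0$, this gives (iii) for every $k\ge2$.

It also gives $|g_k(t)|\le M|t|^2$ for $|t|\le2\rho$ and large $N$, with $M$ independent of $k$. Combining this with (2) and $\|P_N\|_\nu=O(N^d)$, we obtain $|u|\le N^D$ on the disc $|t|\le2\rho$, with $D>0$ independent of $k$.

On the real diameter of this disc, $P_N(x+tv)e^{-Ng(t)}-1$ is negligible by (G1), while $N|g-g_k|=O(N\rho^{k+1})=o(N^{1-k/2})$. So for $k\ge3$ and large $N$ we have $|u|\le N^{1-k/2}$ there. Apply the two-constants theorem in the upper and the lower half-disc. It gives an absolute $\alpha\in(0,1)$ such that
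$$
|u(t)|\le N^{\alpha(1-k/2)+(1-\alpha)D}\qquad(|t|\le\rho).
$$
For large $k$ this implies (ii).

\medskip
{\bf Lemma 3.} {\it If $P_N$ and $P'_N$ are good sequences on the same round space, then $\|P_N-P'_N\|_\nu$ is negligible.}

\smallskip
Proof of the lemma. Given $l$, use Lemma 2 with the same $\kappa$ and $k$ for both sequences. We obtain $|P_N-P'_N|\le2N^{-l}\nu^N$ on $\Omega$. This follows from (i) where $s\ge\rho$, from (ii), (iii) and $\nu\ge1$ where $0<s\le\rho$, and from (G1) where $s=0$.

\medskip
{\bf Lemma 4.} {\it Let $Q_N$ be a good sequence of invariant forms on $E$. Then $Q_N^{1/N}$ converges to the norm of $E$, and $Q_N$ is tame for large $N$.}

\smallskip
Proof of the lemma. Cauchy's inequalities, on balls of radius $1/N$ in $\widetilde E$, show that the derivatives of $Q_N$ of order $j$ are $O(N^{d+j})$ on $S_E$. On this compact manifold we have the interpolation inequality $\|h\|_{C^j}^2\le{\rm const}\,\|h\|_{C^0}\|h\|_{C^{2j}}$. Together with (G1), it shows that $Q_N\to1$ in $C^\infty(S_E)$. Hence
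$$
\|x\|_N:=Q_N(x)^{1/N}=\|x\|\,Q_N(x/\|x\|)^{1/N}
$$
converges to $\|x\|$, and is a round norm for large $N$.

When we pass from $\|\cdot\|$ to $\|\cdot\|_N$, the quantities $\tau^N$ and $\nu^N$ change by factors between $1/2$ and $2$. So $Q_N$ is good with respect to the norms $\|\cdot\|_N$ as well. Apply Lemma 2 to these norms, with $l=2$. Part (i) gives the inequality of Definition III at the points of $\Omega$ with $s\ge\rho$.

Now $Q_N(x+tv)=e^{Ng(t)}$ exactly, for real $t$. Therefore $u$ has a zero of order at least $2$ at $0$. By (ii) and Schwarz's lemma, $|u(is)|\le N^{-2}s^2/\rho^2\le s^2$ for $0<s\le\rho$. So (iii) gives, for large $N$,
$$
|Q_N(x+isv)|\le(1+s^2)e^{-c_1Ns^2/4}<1\le\nu(x+isv)^N .
$$

\medskip
{\bf Lemma 5.} {\it Let $U_1,U_2$ be subspaces of a complex normed space $(U,\nu)$. There is a number $d$ with the following property. For every $N\ge2$, any two holomorphic $N$-homogeneous polynomials $e_r$ on $U_r$ that agree on $U_1\cap U_2$ have a common $N$-homogeneous holomorphic extension $e$ to $U$ with $\|e\|_\nu\le N^d\max_r\|e_r\|_\nu$.}

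\smallskip
Proof of the lemma. First consider one polynomial $e$ on one subspace $Y$, of complex dimension $n\ge1$. By Proposition 2.3, applied with a line as $A$, there is a round complex norm $\nu'$ on $Y$ with $\nu'\le\nu\le(1+1/N)\nu'$. For $\nu'(w)=1$ let $\zeta_w$ be the complex functional of $\nu'$-norm $1$ with $\zeta_w(w)=1$. The Cauchy--Fantappi\`e--Leray formula for convex domains~\cite[Chapter IV, \S3]{ran} says that every entire function $h$ on $Y$ satisfies
$$
h(z)=\int_{\nu'(w)=1}\frac{h(w)\,d\mu(w)}{(1-\zeta_w(z))^n}\qquad(\nu'(z)<1).
$$
Here $\mu$ is given by the differential form $(2\pi i)^{-n}\partial\sigma\wedge(\bar\partial\partial\sigma)^{n-1}$, where $\sigma:=(\nu')^2$. It is a positive measure, since $\sigma$ is strictly plurisubharmonic. Taking $h=1$ and $z=0$, we see that its mass is $1$. Taking $h=e$ and comparing the terms of degree $N$, we get
$$
e=\binom{N+n-1}{N}\int e(w)\,\zeta_w^N\,d\mu(w).
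$$
Thus $e$ lies in the convex hull of the compact set of polynomials $\lambda\zeta^N$, where $|\zeta|\le\nu$ on $Y$ and $|\lambda|\le3\binom{N+n-1}{N}\|e\|_\nu$. Extend each $\zeta$ by the Hahn--Banach Theorem. This extends $e$ to $U$, and the norm grows by a factor at most polynomial in $N$.

Now consider two subspaces. After subtracting an extension of $e_1$, we can assume that $e_1=0$. Choose functionals $\ell_1,\dots,\ell_k$ on $U$ that vanish on $U_1$ and give coordinates on $U_2/(U_1\cap U_2)$. Set $Y_j:=\{z\in U_2:\ell_r(z)=0\mbox{ for }r>j\}$. Then $Y_k=U_2$, and $e_2$ vanishes on $Y_0=U_1\cap U_2$.

Suppose that $e_2$ vanishes on $Y_{j-1}$. Then $e_2=\ell_je'$ on $Y_j$, and we claim that $\|e'\|_\nu\le{\rm const}\cdot N\|e_2\|_\nu$. Fix $y\in Y_j$ with $\ell_j(y)=1$, and let $z\in Y_j$, $\nu(z)\le1$. If $|\ell_j(z)|\ge1/(2N)$, the estimate for $e'(z)$ is immediate. Otherwise apply the maximum principle to $e'(z+ty)$ on $|t|\le1/N$. On the boundary circle we have $|\ell_j|\ge1/(2N)$ and $|e_2|\le\exp(\nu(y))\|e_2\|_\nu$, which proves the claim.

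Extend $e'$ to $U$ by the first part of the proof. The product $\ell_je'$ vanishes on $U_1$, and $e_2-\ell_je'$ vanishes on $Y_j$. After $k$ such steps, each with a polynomial loss, nothing remains of $e_2$. The sum of the subtracted products is the required extension.

\medskip
{\bf The end of the proof of Theorem 3.1.}

\smallskip
Take a good sequence $P_N$ on $C$. By Lemma 3, the forms $\|\cdot\|^N-P_N$ on $B_1$ and on $B_2$ have negligible $\|\cdot\|_\nu$. Their complexifications agree on $\widetilde B_1\cap\widetilde B_2$. By Lemma 5 they have a common extension $e_N$ to $\widetilde C$, with negligible $\|e_N\|_\nu$. Since $\nu(\bar z)=\nu(z)$, we can replace $e_N(z)$ by $\frac12(e_N(z)+\overline{e_N(\bar z)})$ and so make it real on $C$.

Let $Q_N$ be the mean of $P_N+e_N$ over $\T$. These forms are invariant, equal $\|\cdot\|^N$ on $B_1\cup B_2$, and constitute a good sequence. Lemma 4 completes the proof. $\Box$

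\sect{4. The proof of Theorems I--III}

Fix $\Pi$ and write ${\cal T}$ for ${\cal T}_\Pi$. This class contains all non-zero finite-dimensional inner product spaces, and all non-zero subspaces of its members.

\medskip
{\bf Proposition 4.1.} {\it (i) If $B_1,B_2\in{\cal T}$ have a common subspace $A\ne0$, then they admit embeddings into some $C\in{\cal T}$ that agree on $A$.

(ii) If $A\in{\cal T}$ is a subspace of a finite-dimensional normed space $B$, then the norm of $B$ is a limit, uniformly on $S_B$, of norms of the class ${\cal T}$ that coincide with it on $A$.}

\smallskip
PROOF. (i) Both spaces are tame of a common degree $m$ whose prime divisors lie in $\Pi$. Place them in a linear space $C=B_1+B_2$ so that $B_1\cap B_2=A$. Apply Proposition 2.2, and then Theorem 3.1 with $N=2^jm$ for a large $j$.

(ii) Apply Proposition 2.3, and then Theorem 3.1 in the same way, with $B_1=B_2=A$. $\Box$

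\bigskip
{\bf The proof of Theorem II: existence and uniqueness}

\bigskip
We construct a chain $E_1\subseteq E_2\subseteq\dots$ in ${\cal T}$, starting from $E_1:=\K$. As soon as $E_n$ is defined, let $C_{n,k}$, $k=1,2,\dots$, be its extensions provided by Proposition 1.4. List all pairs of positive integers so that the $r$-th pair $(n,k)$ has $n\le r$. Obtain $E_{r+1}$ by amalgamating $E_r$ and $C_{n,k}$ over $E_n$, as in Proposition 4.1(i).

Set $X:=\bigcup_nE_n$. All non-zero finite-dimensional subspaces of $X$ belong to ${\cal T}$. Moreover, $X$ has the following property.

\medskip
(E) {\it If $0\ne A\subseteq B\in{\cal T}$, then every embedding $A\to X$ extends to an embedding $B\to X$.}

\medskip
Indeed, identify $A$ with its image, which lies in some $E_n$. Amalgamate $E_n$ and $B$ over $A$. The resulting space embeds, identically on $E_n$, into some $C_{n,k}$, and hence into $X$.

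Taking a line as $A$, we see that every member of ${\cal T}$ embeds into $X$. In particular, $X$ has countable dimension.

Now let $X'$ be any space of countable dimension that has property (E) and whose non-zero finite-dimensional subspaces belong to ${\cal T}$. Take an isometry between non-zero finite-dimensional subspaces of $X$ and $X'$. By (E) for $X'$, we can enlarge its domain by any vector of $X$. By (E) for $X$, we can enlarge its range by any vector of $X'$. Doing this in turn along linear bases of $X$ and $X'$, we extend it to an isometry of $X$ onto $X'$.

With $X'=X$, this shows that $X$ is ultrahomogeneous. It also gives uniqueness. Indeed, an ultrahomogeneous space that contains all members of ${\cal T}$ has property (E): embed $B$ arbitrarily, and correct the embedding on $A$ by an isometry of the whole space. We set $X_\Pi:=X$.

\bigskip
{\bf The end of the proof of Theorems I and II}

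\bigskip
Let $\overline X$ be the completion of $X$. Take finite-dimensional spaces $A\subseteq B$ and an embedding $u:A\to\overline X$. We can assume that $A\ne0$. Fix a projection $\pi:B\to A$ and a small $\delta>0$, and choose a linear map $u':A\to X$ with $\|u-u'\|<\delta$. The norm $\|a\|':=\|u'a\|$ on $A$ belongs to the class ${\cal T}$. The formula
$$
\|b\|':=\inf\{\|a\|'+(1+\delta)\|b-a\|:\ a\in A\}
$$
extends it to a norm on $B$ lying between $(1-\delta)\|\cdot\|$ and $(1+\delta)\|\cdot\|$. By Proposition 4.1(ii) and (E), $u'$ extends to a map $w':B\to X$ with $(1-2\delta)\|b\|\le\|w'b\|\le(1+2\delta)\|b\|$. The operator $w:=w'+(u-u')\pi$ extends $u$, and
$$
\big|\,\|wb\|-\|b\|\,\big|\le(2+\|\pi\|)\,\delta\,\|b\|.
$$
Since $\delta$ is arbitrarily small, $\overline X$ is the Gurarii space.

It remains to distinguish the spaces $X_\Pi$. For an odd prime $p$ and a small $\e>0$, the form
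$$
q(x_1,x_2):=\prod_{j=1}^p\big(|x_1|^2+(1+j\e)|x_2|^2\big)
$$
on $\K^2$ is tame of degree $2p$, by Proposition 1.1. Suppose that the $N$-th power of the corresponding norm is a polynomial $q'$. Then $q^N=(q')^{2p}$. The factors of $q$ are pairwise non-proportional irreducible real polynomials, so unique factorization shows that $2p$ divides $N$. Thus this two-dimensional space embeds into $X_\Pi$ if and only if $p\in\Pi$. Theorem II is proved.

There are continuum many sets $\Pi$. The space $\mathbb G$ contains almost isometric copies of all $\ell_\infty^n$, so it is not isomorphic to a Hilbert space. Theorem I follows. $\Box$

\bigskip
{\bf The proof of Theorem III}

\bigskip
The first assertion is Proposition 4.1(ii), with a line as $A$. For the second, let $\Pi$ consist of all primes, and regard $E$ as an $n$-dimensional subspace of $X_\Pi$.

Fix $k$ with $1\le k\le n$, and write $\K^n=\K^k\oplus\K^{n-k}$. Consider the pairs $(T,\beta)$, where $T$ is a unitary map of $\K^n$ onto $(E,|\cdot|)$ and $\beta:\K^k\to E$ is a linear map with $\|\beta a\|=\|Ta\|$ for all $a\in\K^k$. These pairs form a compact set. Every isometry between $k$-dimensional subspaces of $E$ is $Ta\mapsto\beta a$ for such a pair.

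Fix a pair $(T_0,\beta_0)$. By ultrahomogeneity there is an embedding $U:E\to X_\Pi$ with $UT_0=\beta_0$ on $\K^k$. The space $B:=E+U(E)$ is tame of some degree $N$. Equip $C:=B\oplus W$ with the form $Q$ from (3). For a pair $(T,\beta)$ and ${\bf w}\in W^{n-k}$ define $j:\K^n\to C$ by
$$
j(a+z):=\Big(\beta a+UT_0z,\ \sum_rz_rw_r\Big)\qquad(a\in\K^k,\ z=(z_r)\in\K^{n-k}).
$$
The difference $Q\circ j-\|T\cdot\|^N$ is an invariant form on $\K^n$ that vanishes on $\K^k$. It is zero when $(T,\beta,{\bf w})=(T_0,\beta_0,0)$. Its differential in ${\bf w}$ at this point takes ${\bf w}$ to $\e\re\sum_rz_r\,(w_r\circ UT_0)$. Since $UT_0$ has a left inverse, the argument of Proposition 1.3 shows that this differential is onto the space of all such forms of degree $N$.

By the implicit function theorem with parameters, for every pair near $(T_0,\beta_0)$ some ${\bf w}$ makes the difference zero. Then $jT^{-1}$ is an embedding of $E$ into $C$ that takes $Ta$ to $\beta a$.

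By compactness, finitely many spaces $C$ serve all pairs and all $k$. Using (E), embed them into $X_\Pi$ identically on $E$, and let $F$ be the sum of their images. $\Box$

\end{document}
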